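\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\bin}{Bin}

\title{Longest paths and cycles in random subgraphs of graphs with large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G_p$ be the random subgraph of a graph $G$ in which each edge is kept independently with probability $p$. For a large constant $c$, the longest path and the longest cycle of $(K_n)_{c/n}$ asymptotically almost surely have length $(f(c)+o(1))n$, where $f(c)=1-(c+1)e^{-c}-c^2e^{-2c}+O(c^6e^{-3c})$.

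We prove that if $G$ is any graph of average degree at least $k$, then $G_{c/k}$ asymptotically almost surely has a cycle of length at least $(f(c)-o(1))k$ as $k\to\infty$. The constant is best possible for every sufficiently large $c$, for paths as well as for cycles, and it is attained only by graphs that contain an almost complete subgraph on about $k$ vertices. This sharpens theorems of Ehard and Joos on graphs of minimum degree $k$, and it gives the optimal constant in the robust Erd\H{o}s--Gallai theorem of Christoph, M\"uyesser and Wigderson.
\end{abstract}

\section{Introduction}

The length of the longest path or cycle is one of the classical parameters of the binomial random graph $G(n,p)$. For $p=\frac cn$ with a constant $c>1$, it is asymptotically almost surely (a.a.s.) linear in $n$, by the work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS81} and Fernandez de la Vega~\cite{Veg79}. Frieze~\cite{Fri86} showed that a longest cycle misses a proportion $(1+\epsilon(c))ce^{-c}$ of the vertices, where $\epsilon(c)\to0$ as $c\to\infty$. For large $c$ there is now a precise answer.

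\begin{theorem}[Anastos, Frieze~\cite{AF21}]\label{thm: AF}
For every sufficiently large $c$ there is a number $f(c)$ such that a.a.s.\ both the longest path and the longest cycle of $G(n,\frac cn)$ have length $(f(c)+o(1))n$. Moreover,
\[
 f(c)=1-(c+1)e^{-c}-c^2e^{-2c}+O(c^6e^{-3c}).
\]
\end{theorem}

We study what happens when $K_n$ is replaced by another host graph $G$. Write $G_p$ for the spanning subgraph that keeps each edge of $G$ independently with probability $p$. Let $\alpha'(c)$ be the supremum of all $\alpha$ such that $(G_k)_{c/k}$ a.a.s.\ has a path of length at least $\alpha k$, for every sequence of graphs $G_k$ of minimum degree at least $k$. Define $\beta'(c)$ in the same way for cycles. If the graphs $G_k$ are only required to have \emph{average} degree at least $k$, we denote the resulting quantities by $\bar\alpha(c)$ and $\bar\beta(c)$. Our first result determines all four of them.

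\begin{theorem}\label{thm: main}
There is a constant $c_0$ such that, for every $c\geq c_0$,
\[
 \alpha'(c)=\beta'(c)=\bar\alpha(c)=\bar\beta(c)=f(c).
\]
\end{theorem}

The lower bound is the case $t=0$ of our second result, which also says that the cycles are longer unless $G$ contains an almost complete graph on about $k$ vertices.

\begin{theorem}\label{thm: stability}
There is a constant $c_0$ such that the following holds for all $c\geq c_0$ and $t\in[0,1]$. Let $G$ be a graph of average degree at least $k$ in which every set of at most $k$ vertices spans at most $(1-t)\frac{k^2}{2}$ edges. Then $G_{c/k}$ a.a.s.\ has a cycle of length at least
\[
 \left(\min\left\{f(c)+\tfrac t2,\,1\right\}-o(1)\right)k.
\]
\end{theorem}

In particular, $t=3ce^{-c}$ already forces a cycle of length $(1-o(1))k$. The graphs $K_{\lceil k/2\rceil+1,N}$ with $N$ large show that no larger multiple of $k$ can be guaranteed for any $t\le\frac12$.

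For graphs of minimum degree $k$, Krivelevich, Lee and Sudakov~\cite{KLS15} proved that $\alpha'(c)=1-O(c^{-1/2})$ and that $\beta'(c)\to1$ as $c\to\infty$. Riordan~\cite{Rio14} found a short proof of the latter. Ehard and Joos~\cite{EJ18} then obtained
\[
 \alpha'(c)=1-(1+\epsilon(c))ce^{-c}\qquad\text{and}\qquad\beta'(c)=1-O(c^{-1/5}).
\]
Theorem~\ref{thm: main} replaces both estimates by the exact value, under a weaker hypothesis.

For graphs of average degree $k$, the closest result is due to Christoph, M\"uyesser and Wigderson~\cite{CMW26}, who solved a problem of Glebov, Naves and Sudakov~\cite{GNS17}. They showed that for every $\xi>0$ there is a $c$ such that $G_{c/k}$ a.a.s.\ has a cycle of length at least $(1-\xi)k$. Hence $\bar\beta(c)\to1$. By Theorem~\ref{thm: main}, the optimal dependence is $c=(1+o(1))\log\frac1\xi$ as $\xi\to0$. Their theorem also covers fixed $k$ and $|V(G)|\to\infty$, whereas we always let $k\to\infty$.

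Our constant $c_0$ comes from the regularity lemma, and we say nothing about $1<c<c_0$. In that range $\beta'(c)>0$ by a theorem of Krivelevich and Samotij~\cite{KS14}, and $\bar\beta(c)>0$ by a recent theorem of Hou and Yin~\cite{HY26}. At the other end, the threshold for a cycle of length at least $k+1$ in host graphs of minimum degree $k$ is determined in~\cite{GNS17}.

\section{Preliminaries}

Besides the inequalities of Markov, Chebyshev and Azuma, we use the following two estimates; see~\cite{JLR00}.

\begin{theorem}[Chernoff's inequality]
If $X$ is a sum of independent indicator variables with mean $\mu$ and $0<\lambda\le\mu$, then $\bP[|X-\mu|\geq\lambda]\le2e^{-\lambda^2/(3\mu)}$.
\end{theorem}

\begin{theorem}[Janson's inequality]
For a family of subgraphs of $G$, let $\mu$ be the expected number of members contained in $G_p$. Let $\Delta$ be the expected number of pairs of distinct members that share an edge and are both contained in $G_p$. Then $G_p$ contains no member with probability at most $e^{-\mu+\Delta}$.
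\end{theorem}

We also need two classical results on graphs. A pair $(V_1,V_2)$ of disjoint vertex sets is \emph{$\epsilon$-regular} if the edge density between any $U_1\subseteq V_1$ and $U_2\subseteq V_2$ with $|U_i|\geq\epsilon|V_i|$ differs from that of the pair by at most $\epsilon$.

\begin{theorem}[Szemer\'edi~\cite{Sze78}]\label{thm: reg}
For every $\epsilon>0$ there is a $K$ such that every graph of sufficiently large order $n$ has at most $K$ disjoint vertex sets (clusters) of a common size $s$, with $\frac n{2K}\le s\le\epsilon n$, such that all but $4\epsilon n^2$ edges lie in $\epsilon$-regular pairs of clusters of density at least $2\epsilon$.
\end{theorem}

\begin{theorem}[Erd\H{o}s, Gallai~\cite{EG59}]\label{thm: EG}
A graph on $N$ vertices whose largest matching has $\nu$ edges has at most $\max\left\{\binom{2\nu+1}2,\binom\nu2+\nu(N-\nu)\right\}$ edges.
\end{theorem}

Depth-first search (DFS) maintains a set $U$ of unvisited vertices, a stack $S$, and a set $R$ of finished vertices. Initially all vertices are in $U$. If $S$ is empty, a vertex of $U$ is pushed onto it. Otherwise, a neighbor in $U$ of the top vertex is pushed if one exists, and the top vertex is moved to $R$ if none exists. Following Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12}, we use three properties.
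\begin{enumerate}[(I)]
 \item\label{DFS1} The stack is always a path.
 \item\label{DFS2} There is never an edge from $R$ to $U$.
 \item\label{DFS3} Each step decreases $|U|-|R|$ by one, so $|R|=|U|$ at some moment.
\end{enumerate}

All asymptotic statements refer to $k\to\infty$, or to a parameter that grows with $k$, and we assume throughout that $k$ is large. As they hold for arbitrary sequences of graphs, the error probabilities are uniform over all graphs that satisfy the hypotheses. A \emph{round} with probability $p'$ is a new independent copy of $G_{p'}$. The union of rounds whose probabilities sum to at most $p$ can be regarded as a subgraph of $G_p$. A subset is \emph{$\sigma$-random} if it contains each element independently with probability $\sigma$. In an oriented graph, $N^+(S)$ and $N^-(S)$ are the sets of all out-neighbors and all in-neighbors of vertices of $S$; they may meet $S$. Components always refer to the underlying undirected graph.

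\section{Auxiliary Results}

We start with three simple lemmas. Krivelevich, Lee and Sudakov~\cite{KLS15} showed that, for large $c$ and any graph $G$ of minimum degree at least $k$, the graph $G_{c/k}$ a.a.s.\ has a path of length $(1-2c^{-1/2})k$. Applying this to a subgraph of minimum degree at least $\zeta k$ gives the first one.

\begin{lemma}\label{lem: path}
For every $\zeta>0$ there is a $b$ such that, if $F$ is a nonempty graph with $e(F)\geq\zeta k|V(F)|$, then $F_{b/k}$ a.a.s.\ has a path with at least $\zeta k/2$ vertices.
\end{lemma}

The second one is folklore.

\begin{lemma}\label{lem: orient}
If $r$ is a positive integer and $G$ has average degree at least $2r$, then some nonempty subgraph of $G$ has an orientation in which every out-degree equals $r$.
\end{lemma}
\begin{proof}
Let $V$ be a minimal nonempty set spanning at least $r|V|$ edges. Then every $S\subseteq V$ meets at least $r|S|$ edges of $G[V]$. By Hall's theorem, we can assign $r$ incident edges to every vertex of $V$ without using an edge twice. Orient each assigned edge away from its vertex.
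\end{proof}

Let $\cP$ be a family of disjoint paths in a graph, each with a chosen direction. Let $L$ be a set of vertices outside these paths and let $h\geq1$. A \emph{link} from $P$ to $P'$ is a path from one of the last $h$ vertices of $P$ to one of the first $h$ vertices of $P'$ that has one or two inner vertices, all in $L$. A \emph{chain} is a sequence of distinct members of $\cP$ together with a link from each member to the next, where the links have disjoint interiors.

\begin{lemma}\label{lem: chain}
Let $|\cP|=m$. Suppose that for all disjoint $\cR,\cU\subseteq\cP$ of size $s$ and all $T\subseteq L$ with $|T|\le2m$, there is a link from a member of $\cR$ to a member of $\cU$ that avoids $T$. Then there is a chain with at least $m-2(s-1)$ members.
\end{lemma}
\begin{proof}
Run DFS on $\cP$, allowing a step from $P$ to $P'$ along any link that avoids the set $T$ of inner vertices of the links used so far. The stack is always a chain, and $|T|\le 2m$. As $T$ only grows, no link from a finished path to an unvisited path avoids $T$. At the moment given by~(\ref{DFS3}), there are therefore at most $s-1$ paths of each of these two kinds.
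\end{proof}

The next two lemmas allow us to join paths in an arbitrary host graph. The first is in the spirit of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}, which bounds the number of edges between the components of a random subgraph. Here we must also assign components to the vertices that were not sampled.

\begin{lemma}\label{lem: cluster}
Let $I$ and $V$ be disjoint finite sets, $w\colon I\times V\to[0,\infty)$, $0<q\le\Lambda$ and $0<\sigma\le1$. Let $\cB$ be the random bipartite graph that contains each pair $iz$ independently with probability $1-e^{-qw(i,z)}$, and let $X$ be an independent $\sigma$-random subset of $V$. For $i\in I$, let $\phi(i)$ be the component of $i$ in $\cB[I\cup X]$. Then one can assign to each $z\in V$ a random value $\phi(z)\in\phi(I)\cup\{\es\}$ such that
\[
 \bE\sum_{\phi(i)\neq\phi(z)}w(i,z)\le\frac{|V|}{\Lambda}+\frac{\Lambda}{\sigma q}\sum_{i\in I}\Big(\frac1q+\max_{z\in V}w(i,z)\Big).
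\]
\end{lemma}
\begin{proof}
Enlarge $\cB$, independently for each pair, to a graph $\cB^*$ that contains $iz$ with probability $1-e^{-\Lambda w(i,z)}$. By concavity, an edge of $\cB^*$ belongs to $\cB$ with probability at least $q/\Lambda$.

We hand out labels while processing the elements of $I$ one at a time. If some labeled element of $I$ is unprocessed, we process it next. If not, we give a new label to an unlabeled element of $I$ and process that one. To process $i$, we consider each unlabeled $z\in V$ in turn and \emph{test} whether $iz\in\cB^*$. If so, $z$ receives the label of $i$, and we then reveal whether $iz\in\cB$ and whether $z\in X$. If both hold, we reveal the edges of $\cB$ from $z$ to the unlabeled elements of $I$ and give the same label to the neighbors we find. No pair is examined from both sides.

Elements of $I$ with the same label lie in one component of $\cB[I\cup X]$. If $z$ has this label, let $\phi(z)$ be that component. If $z$ is never labeled, let $\phi(z)=\es$. At any time, all labeled elements of $I$ whose processing is not complete carry the same label. Hence $\phi(i)\neq\phi(z)$ implies that
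\begin{enumerate}[(a)]
 \item the pair $iz$ was tested and the test failed, or
 \item $z$ was labeled at a time when $i$ was unlabeled.
\end{enumerate}

Fix $z$. A test of a pair of weight $w$ contributes $we^{-\Lambda w}$ in expectation to the weight of type~(a), and it succeeds with probability $1-e^{-\Lambda w}\geq\Lambda we^{-\Lambda w}$. At most one test at $z$ succeeds. So the expected weight of type~(a) at $z$ is at most $1/\Lambda$.

Now fix $i$. Whenever some $z$ is labeled while $i$ is unlabeled, $i$ is labeled through $z$ with conditional probability at least
\[
 \frac{\sigma q}{\Lambda}\big(1-e^{-qw(i,z)}\big)\geq\frac{\sigma q}{\Lambda}\cdot\frac{w(i,z)}{1/q+\max_{z'}w(i,z')},
\]
because $1-e^{-x}\geq\frac x{1+x}$. Since $i$ is labeled only once, the expected weight of type~(b) at $i$ is at most $\frac{\Lambda}{\sigma q}(1/q+\max_{z'}w(i,z'))$.
\end{proof}

In the following lemma it is essential that $b$ and $\theta$ do not depend on $\xi$.

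\begin{lemma}\label{lem: connect}
Let $0<\sigma\le1$ and $\xi>0$ be constants, and put $b=12/\sigma+3$ and $\theta=\sigma/24$. Let $G$ be an oriented graph on $n$ vertices in which every out-degree equals $r$. Let $X$ be a $\sigma$-random subset of $V=V(G)$ and let $\Gamma=G_{b/r}[X]$. Then a.a.s., as $r\to\infty$, there is a map $\phi$ assigning to each vertex of $G$ a component of $\Gamma$ or $\es$, such that all but at most $\xi rn$ arcs $uz$ of $G$ satisfy
\begin{equation}\label{eq: good}
 \phi(u)=\phi(z)\qquad\text{and}\qquad|N^+_G(u)\cap\phi(u)|\geq\theta r.
\end{equation}
\end{lemma}
\begin{proof}
Put $\sigma_0=\sigma/3$ and $q=\sigma_0\theta/4$, and let $\Lambda$ and $h$ be large integer constants. We may assume that $X$ contains three independent $\sigma_0$-random sets $X_1,X_2,X_3$. We use four rounds $G^1,\dots,G^4$ with probabilities $\frac4{\sigma_0r}$, $\frac1r$, $\frac1r$ and $1-e^{-q/r}$.

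Let $Q_1,\dots,Q_m$ be the components of $G^1[X_1]$ with at least $h$ vertices, so that $m\le n/h$, and let $Y$ be their union. Let $V_0$ be the set of vertices $u$ with $|N_G^+(u)\cap Y|\geq2\theta r$.

\begin{claim}
$\bE|V\sm V_0|=o(n)$.
\end{claim}

To prove this, we define a search from a vertex $y$. To \emph{inspect} a vertex is to reveal whether it lies in $X_1$; if it does, it is \emph{found}. First inspect $y$. Then repeatedly take a found vertex that has not been handled, reveal its out-arcs in $G^1$, and inspect their heads. The search succeeds and stops once $h$ vertices are found. In this case $y\in Y$.

At most $h$ vertices are handled. So the search inspects $O(1)$ vertices in expectation, and it inspects a given vertex other than $y$ with probability $O(1/r)$. While fewer than $r/2$ vertices have been inspected, it dominates a branching process with offspring distribution $\bin(\lfloor r/2\rfloor,4/r)$. This distribution tends to the Poisson distribution with mean $2$, for which the survival probability exceeds $\frac34$. Hence the search succeeds with probability at least $\sigma_0/2$.

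The searches from two distinct vertices can be coupled with two independent searches, so that they agree unless the latter inspect a common vertex. By the estimates above, this has probability $O(1/r)$. So the two success indicators have covariance $O(1/r)$. By Chebyshev's inequality, for each $u$, with probability $1-O(1/r)$ at least $\sigma_0r/4=2\theta r$ of the searches from $N_G^+(u)$ succeed. This proves the claim.

Condition on $X_1$ and $G^1$. For $u\in V_0$, choose $\pi(u)$ uniformly from $N^+_{G^2}(u)\cap Y$ if this set is nonempty, and uniformly from $N^+_G(u)\cap Y$ otherwise. Call $u$ \emph{open} if the first case occurs and $u\in X_2$. By symmetry, $\pi(u)$ is independent of which case occurs. We condition on $\pi$ as well. The vertices of $V_0$ are then open independently, each with probability at least $\sigma_0(1-e^{-2\theta})\geq4q$. Let $i(u)$ be the index with $\pi(u)\in Q_{i(u)}$. For $i\in I=\{1,\dots,m\}$ and $z\in V$, set
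\begin{equation}\label{eq: weight}
\begin{split}
 w(i,z)={}&\tfrac1r\big|\{u\in V_0\cap N^-_G(z):i(u)=i\}\big|\\
 &+\mathbf 1[z\in V_0,\ i(z)=i]+\tfrac1r\big|N^+_G(z)\cap Q_i\big|.
\end{split}
\end{equation}

We now realize the graph $\cB$ of Lemma~\ref{lem: cluster} by short paths. For $u\in V_0$, let $F_u$ be a random set that independently contains each out-neighbor of $u$ with probability $1-e^{-q/r}$ and $u$ itself with probability $1-e^{-q}$. For every $S\subseteq N^+_G(u)$, including $S=\es$,
\[
 \bP[F_u\neq\es,\ F_u\sm\{u\}=S]\le qr^{-|S|}\le\bP[u\text{ is open},\ N^+_{G^3}(u)=S],
\]
since $(1-1/r)^r\geq\frac14$. So we can couple, independently for each $u$, in such a way that $F_u\neq\es$ implies that $u$ is open and $F_u\sm\{u\}=N^+_{G^3}(u)$.

Join $i(u)$ in $\cB$ to all vertices of $F_u$. In addition, join $i$ to every $z$ that has an out-arc to $Q_i$ in $G^4$. Then each pair $iz$ is an edge independently with probability $1-e^{-qw(i,z)}$, and $\cB$ is independent of $X_3$. If $iz\in\cB$ and $z\in X_3$, then $z$ lies in the component of $\Gamma$ that contains $Q_i$.

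Apply Lemma~\ref{lem: cluster} to $\cB$ and $X_3$, and replace the component of each $i$ by the component of $\Gamma$ that contains $Q_i$. By the last paragraph this is well defined. We obtain a map $\phi$ on $I\cup V$ with $Q_i\subseteq\phi(i)$. Let $\Xi=\sum_{\phi(i)\neq\phi(z)}w(i,z)$. As $\sum_i\max_zw(i,z)\le n/r+2m$, we have
\begin{equation}\label{eq: Xi}
 \bE\,\Xi\le\frac n\Lambda+\frac{\Lambda}{\sigma_0q}\Big(\frac{3n}{qh}+\frac nr\Big).
\end{equation}

Call $u\in V_0$ \emph{good} if $\phi(u)=\phi(i(u))$ and $|N^+_G(u)\cap\phi(u)|\geq\theta r$. Any other $u\in V_0$ contributes at least $\theta$ to $\Xi$ through the last two terms of~\eqref{eq: weight} with $z=u$. An arc $uz$ with $u$ good and $\phi(z)\neq\phi(u)$ contributes $1/r$ through the first term. Hence at most
\[
 r\big(|V\sm V_0|+\Xi/\theta+\Xi\big)
\]
arcs violate~\eqref{eq: good}. The minimum number of violating arcs over all maps $\phi$ does not depend on $\Lambda$ and $h$. Taking first $\Lambda$ and then $h$ large in~\eqref{eq: Xi}, we see that its expectation is $o(rn)$. Markov's inequality finishes the proof.
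\end{proof}

\section{Long Cycles in Non-Extremal Graphs}\label{sec: nonextremal}

For the rest of the paper we fix
\[
 \gamma=10^{-6},\qquad M=10^6,\qquad\epsilon=\frac{\gamma}{20M^2},\qquad J=\left\lceil\frac4\epsilon\right\rceil,
\]
and we let $\eta\in(0,\epsilon]$ be an arbitrarily small constant. None of our lower bounds on $c$ will depend on $\eta$.

A graph $H$ on $n\geq1$ vertices is \emph{tight} if $(1-\eta)\frac{kn}2\le e(H)\le\frac{kn}2$. Adapting a term from~\cite{EJ18} to average degrees, we call a tight graph a \emph{pseudo-clique} if $n\le(1+\gamma)k$. We call a tight graph \emph{pseudo-split} if
\begin{enumerate}[(i)]
 \item $n\geq Mk$,
 \item at least $0.49k$ vertices have degree at least $0.99n$, and
 \item every set $W$ of vertices of degree less than $\frac23n$ spans at most $k|W|/5$ edges.
\end{enumerate}
A graph of either kind is \emph{extremal}. In this section we treat host graphs without an extremal subgraph. We first find a bounded number of paths of total length greater than $k$, and then join them with Lemma~\ref{lem: connect}. The first case of the next proof turns a matching of clusters into paths, a method that goes back to \L uczak~\cite{Luc99} and is also used in~\cite{CMW26}.

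\begin{lemma}\label{lem: few paths}
There are absolute constants $K$ and $b$ with the following property. If $H$ is tight but not extremal and $V(H)$ is partitioned into sets $X_1,\dots,X_J$, then there is a $j$ such that $(H-X_j)_{b/k}$ a.a.s.\ has at most $K$ disjoint paths that together cover at least $(1+\epsilon)k$ vertices.
\end{lemma}
\begin{proof}
Let $n=|V(H)|$. If some set violates~(iii), fix such a set $W$; otherwise let $W=V(H)$. Every edge meets at most two parts. So some $X_j$ meets at most an $\epsilon$-fraction of the edges of $H$ and at most an $\epsilon$-fraction of the edges of $H[W]$. Let $F$ be obtained from $H$ by deleting the edges that meet $X_j$. Then $e(F)\geq(\frac12-\epsilon)kn$, and every nontrivial path of $F$ lies in $H-X_j$.

Suppose first that $x=n/k<M$. As $H$ is not a pseudo-clique, $x>1+\gamma$. Apply Theorem~\ref{thm: reg} to $F$. Take a maximum matching, of size $\nu$ say, among the $\epsilon$-regular pairs of density at least $2\epsilon$, and put $y=2\nu s/k$. Theorem~\ref{thm: EG} gives
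\[
 e(F)\le k^2\max\Big\{\frac{y^2}2,\frac{xy}2-\frac{y^2}8\Big\}+5\epsilon n^2,
\]
so the maximum is at least $\frac x2-6\epsilon M^2$. As a function of $y\in[0,2]$, the maximum is increasing and $M$-Lipschitz, and at $y=1$ it is at most $\frac x2-\frac\gamma2$. By the choice of $\epsilon$, it follows that $y>1+4\epsilon$.

Consider a pair $(V_1,V_2)$ of the matching. With probability at least $1-4^s\exp(-b\epsilon^3s^2/k)$, any two subsets of $V_1$ and $V_2$ of size at least $\epsilon s$ are joined by an edge of $F_{b/k}$. For large $b$ this probability is $1-o(1)$. Run DFS on the bipartite subgraph of $F_{b/k}$ between $V_1$ and $V_2$ until $|R|=|U|$. The stack is then a path of even order, so it meets $V_1$ and $V_2$ equally. This implies $|R\cap V_1|=|U\cap V_2|$ and $|R\cap V_2|=|U\cap V_1|$. By~(\ref{DFS2}), all four numbers are less than $\epsilon s$. Hence the path has at least $(1-2\epsilon)2s$ vertices. The $\nu$ paths obtained in this way cover at least $(1-2\epsilon)yk\geq(1+\epsilon)k$ vertices.

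Suppose now that $n\geq Mk$, and put $\delta=10^{-5}$. By Lemma~\ref{lem: path}, in any subgraph of $F$ with at least $\delta^2kn$ edges, one round with probability $O(1/k)$ a.a.s.\ yields a path with exactly $2\lfloor\delta^2k/4\rfloor$ vertices. We use a new round for each path below, and the number of rounds is bounded by an absolute constant.

If $e(F-Z)\geq\delta^2kn$ for all sets $Z$ with $|Z|<2k$, we find disjoint paths one after another until they cover $2k$ vertices. So we may fix a set $Z$ with $|Z|<2k$ and $e(F-Z)<\delta^2kn$. Let $A'$ be the set of vertices of $Z$ of degree at least $2\delta n$ in $F$. Then
\begin{equation}\label{eq: degsum}
 \sum_{v\in A'}d_F(v)\geq e(F)-\delta^2kn-4\delta kn\geq\big(\tfrac12-5\delta\big)kn.
\end{equation}

Let $A''\subseteq A'$, and let $T$ be a set of at most $k$ vertices outside $A''$. We claim that a.a.s.\ we can cover $2|A''|-2\delta k$ vertices by boundedly many disjoint paths that avoid $T$. We use paths of even order that alternate between $A''$ and $V(F)\sm(Z\cup T)$. Each vertex of $A''$ always has at least $2\delta n-5k\geq\delta n$ uncovered neighbors outside $Z\cup T$. So, while at least $\delta k$ vertices of $A''$ are uncovered, at least $\delta^2kn$ edges are available and we find another path. This proves the claim.

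If $|A'|\geq(\frac12+2\delta)k$, we are done by taking $A''=A'$ and $T=\es$. Otherwise~\eqref{eq: degsum} gives $|A'|\geq(\frac12-5\delta)k$ and $\sum_{v\in A'}(n-d_F(v))\le7\delta kn$. Hence the set $A''$ of all $v\in A'$ with $d_F(v)\geq0.99n$ has size at least $(\frac12-705\delta)k\geq0.49k$. As $H$ is not pseudo-split, $W$ violates~(iii). In particular, $W\cap A''=\es$ and $e(F[W])\geq k|W|/6$. Lemma~\ref{lem: path} a.a.s.\ gives a path with $\lceil k/20\rceil$ vertices in $W$, and we take its vertex set as $T$. Altogether we cover at least $(0.05+0.98-2\delta)k\geq(1+\epsilon)k$ vertices.
\end{proof}

We join the paths through random vertex sets. Christoph, Hunter and Sudakov~\cite{CHS26} use such sets for a similar purpose in highly connected graphs.

\begin{theorem}\label{thm: nonextremal}
Let $c$ be sufficiently large. If $G$ has average degree at least $k$ and no extremal subgraph, then $G_{c/k}$ a.a.s.\ has a cycle of length at least $k$.
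\end{theorem}
\begin{proof}
By Lemma~\ref{lem: orient}, we may assume that $G$ is oriented with all out-degrees equal to $r=\lfloor k/2\rfloor$. Let $K$ be as in Lemma~\ref{lem: few paths}. Color the vertices independently and uniformly with the pairs $(j,i)$, where $1\le j\le J$ and $1\le i\le K$. We use three rounds with probability $\frac c{3k}$ each.

In the first round, apply Lemma~\ref{lem: connect} to each color class, with $\sigma=\frac1{JK}$ and $\xi=\frac\eta{2JK}$. Delete every arc that violates~\eqref{eq: good} for some color. A.a.s.\ at most an $\frac\eta2$-fraction of the arcs is deleted. So some component $H$ of the remaining graph satisfies
\[
 (1-\tfrac\eta2)r|V(H)|\le e(H)\le r|V(H)|,
\]
and $H$ is tight. Each of the $JK$ maps is constant on $H$. Hence, for every color $(j,i)$, the first round has a connected subgraph $Q_{j,i}$ of that color in which the tail of every arc of $H$ has at least $\theta r$ neighbors with respect to $G$.

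Let $X_j$ be the set of vertices of $H$ whose color has first coordinate $j$. By Lemma~\ref{lem: few paths}, for some $j$ the second round a.a.s.\ has at most $K$ disjoint paths in $H-X_j$ that cover $(1+\epsilon)k$ vertices. Discard those with fewer than $3\sqrt k$ vertices, and let $P_1,\dots,P_m$ be the others. These paths and the graphs $Q_{j,1},\dots,Q_{j,m}$ are pairwise disjoint.

The first $\lceil\sqrt k\rceil$ vertices of each path include at least $\sqrt k/3$ tails of arcs of $H$, and so do the last $\lceil\sqrt k\rceil$ vertices. So each of these segments sends $\Omega(k^{3/2})$ edges of $G$ to each $Q_{j,i}$, and a.a.s.\ one of them appears in the third round. Join the last segment of $P_i$ to the first segment of $P_{i+1}$ through $Q_{j,i}$, with $P_{m+1}=P_1$. This gives a cycle of length at least $(1+\epsilon)k-3K\sqrt k\geq k$.
\end{proof}

\section{Long Cycles in Pseudo-Cliques}

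We compare a random subgraph of a pseudo-clique directly with $G(n,\frac cn)$. We take a longest cycle of the latter, remove the edges that are not available, and show that a repair costs few vertices. As in the work of Frieze~\cite{Fri86}, Anastos and Frieze~\cite{AF21} and Anastos~\cite{Ana21}, we separate a small exceptional part of the random graph from a part that expands. We keep the old cycle on the exceptional part, so we never need a description of $f(c)$.

\begin{lemma}\label{lem: repair}
Let $c$ be sufficiently large, $0\le\tau\le10^{-5}$ and $0<\lambda\le\frac12$. Let $H$ be a graph on $n$ vertices with minimum degree at least $0.4n$ and at most $\tau n^2/2$ non-edges, and put $\ell=\lfloor\log\log n\rfloor$. Then $H_{(1-\lambda)c/n}$ a.a.s.\ has disjoint paths with $\ell$ vertices each that cover at least
\[
 \Big(f(c)-\frac{\tau+\lambda}{10}-o(1)\Big)n
\]
vertices.
\end{lemma}
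\begin{proof}
Couple $\Gamma=H_{(1-\lambda)c/n}$ and $\Gamma^*=G(n,\frac cn)$ on $V=V(H)$, independently for each pair, so that $\Gamma\subseteq\Gamma^*$. Call the edges of $\Gamma^*$ outside $\Gamma$ \emph{lost}. Their expected number is at most $(\tau+\lambda)cn/2$. Orient each edge of $\Gamma$ independently and uniformly, and denote the result by $D$. Each orientation of an edge of $H$ is an arc of $D$ with probability at least $\frac c{4n}$.

Call a set $Q\subseteq V$ \emph{poor} if at least $|Q|/4$ of its vertices $v$ satisfy $N^+_D(v)\subseteq Q$ or $N^-_D(v)\subseteq Q$. This event depends only on the pairs with exactly one end in $Q$. If $|Q|=q\le n/10$, then every vertex of $Q$ has at least $0.3n$ neighbors in $H$ outside $Q$. Hence, for large $c$,
\begin{equation}\label{eq: poor}
 \bP[Q\text{ is poor}]\le2^q\big(2e^{-0.075c}\big)^{q/4}\le e^{-cq/60}.
\end{equation}
The following statements hold a.a.s.
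\begin{enumerate}[(a)]
 \item No poor set has size between $n/20$ and $n/10$.
 \item For all $S,T\subseteq V$ of size at least $n/100$, there is an arc of $D$ from $S$ to $T$.
 \item Every family of disjoint cycles in $\Gamma^*$ has at most $2n/\ell^2$ members.
 \item $\Gamma^*$ has a cycle $C$ of length $(f(c)-o(1))n>n/2$.
\end{enumerate}
Indeed, (a) follows from~\eqref{eq: poor} and the union bound. For~(b), choose disjoint subsets of $S$ and $T$ of size $\lfloor n/200\rfloor$. At least $10^{-5}n^2$ edges of $H$ join them, so (b) fails with probability at most $4^n\exp(-10^{-5}cn/4)$. Statement~(c) holds because $\Gamma^*$ has $n^{o(1)}$ cycles of length at most $\ell^2$ in expectation, and (d) is Theorem~\ref{thm: AF}.

Let $N$ be the sum of $|Q|$ over all poor sets $Q$ with $|Q|\le n/10$ such that $\Gamma^*[Q]$ is connected and contains a lost edge. We choose the lost edge, the other vertices of $Q$, and a spanning tree through the lost edge. By~\eqref{eq: poor} and independence,
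\begin{align*}
 \bE N&\le\frac{(\tau+\lambda)cn}2\sum_{q\geq2}q\binom n{q-2}q^{q-2}\Big(\frac cn\Big)^{q-2}e^{-cq/60}\\
 &\le\frac{(\tau+\lambda)cn}2\sum_{q\geq2}q\big(ce^{1-c/60}\big)^q\le\frac{(\tau+\lambda)n}{20}
\end{align*}
for large $c$. So, with probability at least $\frac12-o(1)$, statements (a)--(d) hold and $N\le(\tau+\lambda)n/10$.

\begin{claim}
If \textup{(a)}, \textup{(b)} and \textup{(d)} hold, then $\Gamma$ has disjoint cycles that cover at least $|C|-N$ vertices.
\end{claim}

To prove the claim, we build sets $R\subseteq Z$, starting with $R=Z=\es$. Suppose that there are a sign $*\in\{+,-\}$ and a set $S\subseteq V\sm R$ with $|S|\le n/100$ and $|N^*_D(S)\sm Z|<|S|$. Take such a set $S$ that is minimal for this sign. Add $S$ to $R$, and add
\[
 Z_S=S\cup N_C(S)\cup\big(N^*_D(S)\sm Z\big)
\]
to $Z$, where $N_C(S)$ is the set of neighbors along $C$ of the vertices of $S\cap V(C)$. Repeat this as long as possible.

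We have $|Z_S|\le4|S|$. Moreover, $\Gamma^*[Z_S]$ is connected. Otherwise $S$ would split into two nonempty parts whose $*$-neighborhoods outside $Z$ are disjoint, and one of the parts would contradict minimality. The sets $S$ chosen in different steps are disjoint, and each vertex of $R$ has all its out-neighbors or all its in-neighbors in $Z$. Every component of $\Gamma^*[Z]$ is a union of sets $Z_S$. So at all times each such component is poor, and so is $Z$. A step adds at most $n/25$ vertices to $Z$, and therefore (a) implies $|Z|<n/20$ throughout. At the end,
\begin{equation}\label{eq: expand}
 |N^\pm_D(S)\sm Z|\geq|S|\qquad\text{for all }S\subseteq V\sm R\text{ with }|S|\le n/100.
\end{equation}

The edges of $C$ that meet $R$ lie inside $Z$. As $|C|>|Z|$, they form disjoint paths. Each of these has both ends outside $R$, and hence at least three vertices. Regard every vertex of $V\sm R$ that is on none of them as a trivial path. Together, all these paths cover $V(C)$. Now discard each path that contains a lost edge. Such a path lies in a component of $\Gamma^*[Z]$ that is counted by $N$, so we discard at most $N$ vertices. Let $\cP$ be the family of the remaining paths, each with an arbitrary direction. Every vertex outside $Z$ is a trivial path in $\cP$.

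We look for a permutation of $\cP$ such that $D$ has an arc from the last vertex of each path to the first vertex of its image. If there is none, Hall's theorem gives families $\cP_1,\cP_2\subseteq\cP$ with $|\cP_1|+|\cP_2|>|\cP|$ and with no arc from a last vertex of $\cP_1$ to a first vertex of $\cP_2$. By~(b), one of the two families has at most $n/100$ members. If it is $\cP_1$, then by~\eqref{eq: expand} its last vertices have at least $|\cP_1|$ out-neighbors outside $Z$. These are trivial paths in $\cP\sm\cP_2$, which is a contradiction. The case of $\cP_2$ is symmetric.

So the permutation exists. Its arcs and the paths of $\cP$ form disjoint cycles in $\Gamma$. None of them is degenerate, since $D$ has no loops or opposite arcs and each nontrivial path has at least three vertices. This proves the claim.

By~(c), cutting these cycles into paths with $\ell$ vertices wastes at most $2n/\ell=o(n)$ vertices. Thus the conclusion of the lemma holds with probability at least $\frac12-o(1)$. Finally, the maximum number of disjoint paths with $\ell$ vertices in $\Gamma$ changes by at most one if the edges at a single vertex are altered. By Azuma's inequality, it is a.a.s.\ within $n^{2/3}$ of its mean. As $\ell n^{2/3}=o(n)$, the conclusion holds a.a.s.
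\end{proof}

\begin{theorem}\label{thm: clique}
Let $c$ be sufficiently large and $t\in[0,1]$. Let $H$ be a pseudo-clique in which every set of at most $k$ vertices spans at most $(1-t)k^2/2$ edges. Then $H_{c/k}$ a.a.s.\ has a cycle of length at least $(f(c)+\frac t2-10\eta)k$.
\end{theorem}
\begin{proof}
Repeatedly delete vertices of degree less than $(1-\eta)k/2$. We again write $H$ for the resulting graph and $n$ for its order. Then $(1-\eta)k<n\le(1+\gamma)k$, the minimum degree is at least $0.49n$, and $e(H)\geq(1-\eta)kn/2$. So $H$ has at most $\tau n^2/2$ non-edges, where $\tau=1-(1-\eta)k/n\le2\gamma$.

If $n\le k$, then $1-t\geq(1-\eta)^2$, and so $t\le2\eta$. If $n>k$, then averaging over all sets of $k$ vertices gives $(1-t)n\geq(1-2\eta)k$. In both cases,
\begin{equation}\label{eq: order}
 n-k\geq(t-4\eta)k.
\end{equation}

We fix a set $L$ with $\eta n/3\le|L|\le\eta n$ that spans at most $0.01|L|^2$ non-edges and in which every vertex of $H$ has at least $0.4|L|$ neighbors. By the inequalities of Chernoff and Markov, an $\frac\eta2$-random set has these properties with positive probability. Any two vertices outside $L$ are then joined in $H$ by at least $0.1|L|^2$ paths of length three through $L$.

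Apply Lemma~\ref{lem: repair} to $H-L$, with $2\tau$ in place of $\tau$ and with $\lambda=4\eta$. This uses a round with probability
\[
 \frac{(1-4\eta)c}{n-|L|}\le\frac{(1-4\eta)c}{(1-\eta)^2k}\le\frac{(1-\eta)c}k.
\]
A.a.s.\ we obtain a family $\cP$ of $m$ disjoint paths with $\ell=\Theta(\log\log n)$ vertices each, where $m\ell\geq(f(c)-\tau/5-2\eta)n$.

We join these paths in a second round with probability $p'=\eta/k$. Let $h=\lceil\ell^{2/3}\rceil$, $s=\lceil\eta n/\ell\rceil$ and $z=sh=\Theta(n\ell^{-1/3})$. Fix $\cR$, $\cU$ and $T$ as in Lemma~\ref{lem: chain}. As $|T|=o(n)$, the graph $H$ has $\Theta(z^2n^2)$ links of length three from $\cR$ to $\cU$ that avoid $T$. Each of them shares exactly one edge with $O(zn)$ others and two edges with $O(z)$ others. So in Janson's inequality,
\[
 \mu=\Theta(z^2n^2p'^3)=\Theta(n\ell^{-2/3})\quad\text{and}\quad\Delta=O\big(\mu(znp'^2+zp')\big)=o(\mu).
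\]
There are only $\exp(O(n\ell^{-1}\log\ell))=e^{o(\mu)}$ choices of $\cR$, $\cU$ and $T$. Hence the hypothesis of Lemma~\ref{lem: chain} holds a.a.s.

We obtain a chain with at least $m-2s$ members. By the same hypothesis, there is a further link, avoiding the earlier ones, from one of its last $s$ members to one of its first $s$ members. This closes a cycle of length at least
\[
 (m-4s)(\ell-2h)\geq\big(f(c)-\tfrac\tau5-7\eta\big)n\geq f(c)k+\frac{n-k}2-8\eta k.
\]
Here we used $\tau n=n-k+\eta k$, $n-k\geq-\eta k$ and $0.7\le f(c)\le1$. The theorem now follows from~\eqref{eq: order}.
\end{proof}

\section{Long Cycles in Pseudo-Split Graphs}

In a pseudo-split graph we build a cycle that mostly alternates between the vertices of very large degree and the other vertices. There may be fewer than $k/2$ vertices of very large degree. In that case many edges avoid them, and we use these edges to make up the difference.

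\begin{theorem}\label{thm: split}
Let $c$ be sufficiently large. If $H$ is pseudo-split, then $H_{c/k}$ a.a.s.\ has a cycle of length at least $(1-9\eta)k$.
\end{theorem}
\begin{proof}
Let $n=|V(H)|$, let $A$ be the set of vertices of degree at least $\frac23n$, and put $a=|A|$. Then $0.49k\le a\le1.5k$. Let $B$ be the set of vertices outside $A$ with at least $k/4$ neighbors in $A$, and let $W=V(H)\sm(A\cup B)$. Each vertex of $W$ is non-adjacent to at least a $0.48$-fraction of the vertices of degree at least $0.99n$. Double counting gives $|W|\le n/40$.

Let $E'$ be the set of edges of $H-A$ with at least one end in $B$. By~(iii),
\[
 e(H)\le\frac{a^2}2+a|B|+\Big(\frac k4+\frac k5\Big)|W|+|E'|\le an-\frac{a^2}2+|E'|.
\]
Set
\[
 g=\max\Big\{0,\Big\lceil\big(\tfrac12-\eta\big)k-a+\frac{k^2}{10n}\Big\rceil\Big\}\le\frac k{90}.
\]
A \emph{detour} is a path with five vertices that meets $A$ exactly in its two ends.

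\begin{claim}
For a large absolute constant $b$, the graph $H_{b/k}$ a.a.s.\ has $g$ disjoint detours.
\end{claim}

We may assume that $g>0$. As $H$ is tight and $a^2/2\geq0.12k^2$, we then have
\begin{equation}\label{eq: spare}
 |E'|\geq gn+\frac{\eta kn}3+\frac{k^2}{50}.
\end{equation}
Let $Z$ be the set of vertices outside $A$ of degree at least $n/20$, so that $|Z|\le20k$. A \emph{cherry} is a path with three vertices in $H-A$ whose ends lie in $B\sm Z$. We first look for $g'=\lceil1.05g+\eta k/10\rceil\le k/50$ disjoint cherries.

Go through the vertices $v$ of $H-A$ in turn, skipping those that already lie in a chosen cherry. Test all untested edges from $v$ to the vertices of $B\sm Z$ that lie in no chosen cherry. If at least two are present, choose a cherry with center $v$. Stop when there are $g'$ cherries. Let $x_v$ be the number of edges tested at $v$, and let $s_v=\bP[\bin(x_v,b/k)\geq2]$ be the conditional probability of success. Put $y_v=d_H(v)$ if $v\in Z$ and $y_v=x_v$ otherwise. With $x_0=\frac{k^2}{50n}+2$, we have
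\begin{equation}\label{eq: success}
 s_v\geq\frac{1.4(y_v-x_0)}n.
\end{equation}
Indeed, if $v\in Z$, then no edge at $v$ was tested earlier. So $x_v\geq n/20-|W|-a-|Z|-3g'\geq n/50$, and $s_v\geq0.99>1.4\cdot\frac23$. If $v\notin Z$, we may assume that $x_0\le x_v\le n/20$. Then $s_v\geq\frac1{11}\min\{1,(bx_v/k)^2\}\geq1.4x_v/n$ for $b\geq30$.

The number of chosen cherries minus the sum of the values $s_v$ so far is a martingale. Its final variance is at most $\bE\sum s_v\le g'$. So a.a.s.\ $\sum s_v\le g'+k^{2/3}$. Suppose that this holds and that we end with fewer than $g'$ cherries. No vertex of $Z$ was skipped, and every edge of $E'$ was tested, or meets $Z$, or meets a vertex outside $Z$ in a chosen cherry. By~\eqref{eq: success},
\[
 |E'|\le\sum_vy_v+\frac{3g'n}{20}\le nx_0+\frac{(g'+k^{2/3})n}{1.4}+\frac{3g'n}{20}\le\frac{k^2}{50}+0.9g'n,
\]
which contradicts~\eqref{eq: spare}. So a.a.s.\ we find $g'$ cherries.

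No edge meeting $A$ has been tested yet. Take the cherries in turn and try to join their two ends to distinct unused vertices of $A$. Each end has at least $k/4-2g'\geq k/5$ unused neighbors in $A$. For large $b$, each attempt therefore succeeds with conditional probability at least $0.99$. By Chernoff's inequality, a.a.s.\ at least $0.98g'\geq g$ attempts succeed. This proves the claim.

Call the $g$ detours and the other $a-2g$ vertices of $A$ \emph{units}. There are at least $0.47k$ units. Let the \emph{value} of a unit be its number of vertices plus one. The total value is
\begin{equation}\label{eq: value}
 6g+2(a-2g)=2(a+g)\geq(1-2\eta)k+\frac{k^2}{5n}.
\end{equation}
We join the units by links with one inner vertex. A vertex is \emph{free} if it lies in no unit and in no link chosen so far. At most $4k$ vertices are ever not free, so any two vertices of $A$ have at least $n/4$ free common neighbors.

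Let $S$ and $S'$ be disjoint subsets of $A$ of size $s$, and consider a round with probability $p'\le1/s$. A vertex with $x$ neighbors in $S$ and $x'$ neighbors in $S'$ is joined to both sets in this round with probability at least $p'^2xx'/4$. So the number of free vertices joined to both sets is a sum of independent indicators with mean at least
\begin{equation}\label{eq: links}
 \frac{p'^2s^2n}{16}.
\end{equation}

Let $m_0=\max\{\eta k,\frac{k^2}{100n}\}$. We proceed in stages as long as the number $m$ of unused units is at least $m_0$. In a stage, put $s=\lceil m/4\rceil$ and use a round with probability $p'=100/\sqrt{mn}\le1/s$. Then~\eqref{eq: links} is at least $39m$. Apply Chernoff's inequality to all pairs of disjoint families of $s$ unused units. With probability at least $1-3^m\cdot2e^{-3m}$, for each such pair more than $2m$ free vertices are joined both to a last vertex of the first family and to a first vertex of the second. Now Lemma~\ref{lem: chain}, with $h=1$ and with $L$ the set of free vertices, gives a chain of exactly $\lceil m/2\rceil$ units. This chain is a path, and we set it aside.

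The number $m$ is at least halved in each stage. So there are $O(\log\frac1\eta)$ stages, and their probabilities sum to at most
\[
 \frac{100}{\sqrt{m_0n}}\cdot\frac1{1-2^{-1/2}}\le\frac{3500}k.
\]
The units left over have total value at most $6m_0\le6\eta k+\frac{k^2}{5n}$. By~\eqref{eq: value}, our paths a.a.s.\ cover at least $(1-8\eta)k-O(\log\frac1\eta)$ vertices.

Each path has at least $\eta k/2$ vertices in $A$, and among any four consecutive vertices on it there is one in $A$. Order the paths cyclically and use a final round with probability $p'=1/k$. Let $S$ consist of the last $s=\lceil k^{2/3}\rceil$ vertices of $A$ on one path, and let $S'$ consist of the first $s$ vertices of $A$ on the next. Then~\eqref{eq: links} tends to infinity. So a.a.s.\ we can join all consecutive paths through distinct free vertices. This loses $o(k)$ vertices and gives a cycle of length at least $(1-9\eta)k$. The probabilities of all rounds sum to at most $(b+3501)/k$.
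\end{proof}

\section{Long Paths and Cycles}

It remains to combine the three cases.

\begin{proof}[Proof of Theorem~\ref{thm: stability}]
Choose $c_0$ large enough for Theorems~\ref{thm: AF}, \ref{thm: nonextremal}, \ref{thm: clique} and~\ref{thm: split}. This choice does not depend on $\eta$ or $t$. Let $c\geq c_0$ and $\eta\in(0,\epsilon]$. If $G$ contains a pseudo-clique, apply Theorem~\ref{thm: clique} to it. If $G$ contains a pseudo-split graph, apply Theorem~\ref{thm: split} to it. If $G$ contains neither, apply Theorem~\ref{thm: nonextremal}. In each case, $G_{c/k}$ a.a.s.\ has a cycle of length at least
\[
 \big(\min\{f(c)+\tfrac t2,1\}-10\eta\big)k.
\]
Since $\eta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Every graph of average degree at least $k$ satisfies the hypothesis of Theorem~\ref{thm: stability} with $t=0$. Hence $\bar\beta(c)\geq f(c)$.

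For the upper bound, take $G_k=K_{k+1}$. The numbers of edges of $G(k+1,\frac ck)$ and $G(k+1,\frac c{k+1})$ are binomial, with variances of order $k$ and means that differ by $O(1)$. Given its number of edges, each of the two graphs is uniformly distributed. So their total variation distance is $o(1)$, and Theorem~\ref{thm: AF} gives $\alpha'(c)\le f(c)$. By definition, $\beta'(c)$ and $\bar\alpha(c)$ both lie between $\bar\beta(c)$ and $\alpha'(c)$. Therefore all four quantities equal $f(c)$.
\end{proof}

\end{document}
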